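\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{step}{Step}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\W}{\mathcal W}
\newcommand{\e}{\mathrm e}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dist}{dist}
\allowdisplaybreaks

\begin{document}

\title{Convergence of the vortex blob method for arbitrary blob size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Oliver and Shkoller proved that the vortex blob method converges to the Euler flow of a bounded vorticity, for some sequence of blob sizes, if the initial data converge weakly and their total variations converge. We show that every sequence of blob sizes tending to zero will do, point vortices included, if the limiting vorticity is bounded and of one sign, or of class $C^{1,1}$ with compact support and arbitrary sign. Nothing is assumed about the energy or the spacing of the vortices. For positive vortices the trajectories converge uniformly under a logarithmic condition. For every bounded vorticity with compact support, the method on a grid of width $h$ with blob size $\alpha$ converges when $h$, $\alpha$ and $h^2\ln\alpha$ tend to zero.
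\end{abstract}

\maketitle

\section{Introduction}

A vortex method has two small parameters: the size of the blobs, and the error made in discretizing the initial vorticity. This paper shows that, for large classes of flows, they may be sent to zero independently.

The Euler equations in the plane are
\begin{equation}\label{e.euler}
 \partial_t\omega+u\cdot\nabla\omega=0,\qquad u=K*\omega,\qquad
 K(x)=\frac{x^\perp}{2\pi|x|^2}.
\end{equation}
Throughout, $\omega_0\in L^1\cap L^\infty(\R^2)$, and $\omega$ is the solution of Yudovich \cite{Y,MB}. Its flow $\eta_t$ preserves area, and $\omega(t)\circ\eta_t=\omega_0$. The vortex blob equations, also called the Euler-$\alpha$ equations, are
\begin{equation}\label{e.blob}
 \partial_tq+u^\alpha\cdot\nabla q=0,\qquad u^\alpha=K^\alpha*q,\qquad
 K^\alpha=(1-\alpha^2\Delta)^{-1}K.
\end{equation}
Let $\M$ be the space of finite signed measures with the total variation norm. Oliver and Shkoller \cite[Theorem~1]{OS} proved that for $\alpha>0$ and $q_0\in\M$ there is a unique global flow $\eta^\alpha_t$ of area preserving homeomorphisms, with $q(t)$ the image of $q_0$ under $\eta_t^\alpha$. They also proved \cite[Theorem~2]{OS} that if
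\begin{equation}\label{e.data}
 q_0^n\rightharpoonup\omega_0
 \quad\text{and}\quad \|q_0^n\|_\M\to\|\omega_0\|_{L^1},
\end{equation}
then for each $T$ there \emph{exists} a sequence $\alpha_n\to0$ along which the flows converge uniformly on $\R^2\times[0,T]$. The basic example is the grid approximation
\begin{equation}\label{e.grid}
 q_0=\sum_i\Gamma_i\,\delta_{x_i},\qquad \Gamma_i=\int_{Q_i}\omega_0\dd x,
\end{equation}
where the squares $Q_i$, of side $h$ and center $x_i$, tile the plane.

Other convergence theorems restrict either the blob size or the initial configuration. For rough vorticity of both signs, Beale's theorem and its extension in \cite{CCS} assume $h\le C\alpha^4\exp(-C/\alpha^2)$, and Hauray's result for the Biot--Savart kernel \cite{H} holds for short times. The rates in \cite{ACS} require bounded $q_0$. For vorticity of distinguished sign, compactness yields a subsequence converging to some weak solution \cite{LX,Sch,BLT}. Point vortices converge when they start on a uniform grid and the flow is smooth \cite{GHL}. For $N$ equal positive vortices, Serfaty \cite{Se} and, in the Yudovich class, Rosenzweig \cite{R} proved convergence when the initial modulated energy tends to zero. Recently Nguyen and Serfaty \cite{NS} dispensed with the energy. They treat equal positive weights, a limit with three bounded and decaying derivatives, and data whose mollifications at scales $r\in[N^{-1/2},N^{-1/6}]$ are uniformly within $O(N^{-1/2}/r)$ of the limit.

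We show that \eqref{e.data} alone is enough. The main point is that total variation cannot increase, so that little positive and negative circulation can be hidden at small scales while $q$ stays weakly close to $\omega$. To use this we need the following condition on the way $\omega$ changes sign.
\begin{itemize}
\item[(S)] There is a constant $A$ and, for every $t\in[0,T]$, a $1$-Lipschitz function $d_t$ such that $d_t\,\omega(t)\ge0$ a.e.\ and
\[
 \int_{\{|d_t|<r\}}|\omega(t)|\dd x\le Ar^2\qquad\text{for all }r>0.
\]
\end{itemize}
By Lemma~\ref{l.sign}, (S) holds for every $T$ in each of these cases:
\begin{itemize}
\item[(i)] $\omega_0\in L^1\cap L^\infty$ has one sign;
\item[(ii)] $\omega_0\in L^1\cap L^\infty$, and the supports of $\omega_0^+$ and $\omega_0^-$ are a positive distance apart;
\item[(iii)] $\omega_0\in C^{1,1}$ has compact support, with no condition on its sign or its zero set.
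\end{itemize}

To include $\alpha=0$, we set $K^0=K$ and use the symmetrization of Delort \cite{D} and Schochet \cite{Sch}. A \emph{weak solution} of \eqref{e.blob} is a weakly continuous curve $q\colon[0,T]\to\M$ such that $\|q(t)\|_\M\le\|q_0\|_\M$ and, in time-integrated form,
\begin{equation}\label{e.weak}
 \frac{\mathrm d}{\mathrm dt}\pair q\Phi=\pair q{\partial_t\Phi}
 +\frac12\iint_{x\ne y}\bigl(\nabla\Phi(x)-\nabla\Phi(y)\bigr)\cdot K^\alpha(x-y)\dd q(x)\dd q(y)
\end{equation}
whenever $\Phi$, $\partial_t\Phi$, $\nabla\Phi$, $\nabla^2\Phi$ are bounded and continuous. Since $K^\alpha$ is odd, the solutions of \cite{OS} are weak solutions. So are point vortex systems with arbitrary circulations, up to their first collision. We write
\begin{gather*}
 \|f\|_*=\sup\{|\pair f\phi|:\ |\phi|\le1,\ \operatorname{Lip}\phi\le1\},\\
 \eps=\|q_0-\omega_0\|_*+\bigl(\|q_0\|_\M-\|\omega_0\|_{L^1}\bigr)_++\alpha .
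\end{gather*}
Under \eqref{e.data}, every vague limit point of $|q_0^n|$ dominates $|\omega_0|$ and has no larger mass. Hence $(q_0^n)^\pm\to\omega_0^\pm$ without loss of mass, and so in the norm $\|\cdot\|_*$. Thus $\eps\to0$ along \emph{every} sequence $\alpha_n\to0$. For \eqref{e.grid} we have $\eps\le h\|\omega_0\|_{L^1}+\alpha$.

We now state the results. The positive constants $C$, $c$ and $\gamma$ may change from line to line. They depend only on $T$, $\|\omega_0\|_{L^1}$, $\|\omega_0\|_{L^\infty}$ and, where (S) is assumed, on $A$.

\begin{theorem}\label{t.main}
Assume \textup{(S)}. Let $\alpha\ge0$, and let $q$ be a weak solution of \eqref{e.blob} with $\eps\le1/C$. Then
\[
 \sup_{t\in[0,T]}\Bigl(\|q(t)-\omega(t)\|_*+\|u^\alpha(t)-u(t)\|_{L^1+L^\infty}\Bigr)\le C\eps^\gamma .
\]
If $\alpha>0$, then also $\sup_{t\in[0,T]}|\eta^\alpha_t(x)-\eta_t(x)|\le C\eps^\gamma$ for all $x$ outside a set of area at most $C\eps^\gamma$.
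\end{theorem}

\begin{remark}
For $\alpha=0$ this is a deterministic mean field limit for vortices of arbitrary signs and strengths. For $\eps=0$ it is a uniqueness theorem without an energy inequality. In particular, a bounded $\omega_0\ge0$ has only one evolution by \eqref{e.weak} in the class of nonnegative measures, because the test function $\Phi=1$ gives conservation of mass.
\end{remark}

\begin{remark}\label{r.dipole}
The exceptional set is unavoidable. Take $\omega_0=0$ and $q_0=\alpha(\delta_{(\alpha,0)}-\delta_{(0,0)})$. Then $\eps=O(\alpha)$, but the pair translates at a nonzero speed independent of $\alpha$.
\end{remark}

For positive vortices the exceptional set can be removed at the cost of a logarithm. Let $\Gamma$ be the smallest mass of an atom of $q_0^+$ if $q_0^+$ is a nonzero finite sum of point masses, and let $\Gamma=0$ otherwise.

\begin{theorem}\label{t.uniform}
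Let $\omega_0\ge0$, $q_0\in\M$ and $\alpha>0$. Then
\[
 \sup_{t\in[0,T]}\sup_{x\in\R^2}|\eta^\alpha_t(x)-\eta_t(x)|
 \le C\biggl[\eps^\gamma\ln\Bigl(2+\frac1{\alpha+\Gamma}\Bigr)+\frac{\|q_0^-\|_\M}{\alpha}\biggr]^\gamma
\]
whenever the bracket is at most $1/C$. The same holds for $\alpha=0$ if $q_0$ is a finite sum of positive point masses, the term with $q_0^-$ is omitted, and $x$ ranges over the initial vortex positions.
\end{theorem}

\begin{remark}
For \eqref{e.grid} with $\omega_0\ge0$, the flows therefore converge uniformly when $\alpha=h^p$, for every $p>0$ and every $T$. For $N$ equal point vortices with $\eps=O(N^{-\theta})$, $\theta>0$, \emph{every} vortex stays within $O(N^{-\theta'})$ of its Euler trajectory for some $\theta'>0$, however close the vortices are initially. By Remark~\ref{r.dipole}, the condition $\|q_0^-\|_\M=o(\alpha)$ cannot be relaxed to $O(\alpha)$.
\end{remark}

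The last theorem does not require (S). For a compactly supported $f\in\M$ of total mass zero, the energy norm of \eqref{e.blob} is given by
\[
 \|f\|_\alpha^2=\frac1{4\pi^2}\int_{\R^2}\frac{|\hat f(\xi)|^2}{|\xi|^2(1+\alpha^2|\xi|^2)}\dd\xi .
\]

\begin{theorem}\label{t.general}
Let $\omega_0\in L^1\cap L^\infty$ be arbitrary, $q_0\in\M$, and $0<\alpha\le1/C$.
\begin{itemize}
\item[(a)] Suppose that $q_0$ and $\omega_0$ have compact supports and equal total circulation, and that $\eps_1=\|q_0-\omega_0\|_\alpha+\alpha\le1/C$. Then $\|u^\alpha-u\|_{L^2}\le C\eps_1^\gamma$ on $[0,T]$, and the last assertion of Theorem~\ref{t.main} holds with $\eps_1$ in place of $\eps$. For \eqref{e.grid},
\begin{equation}\label{e.grid-energy}
 \|q_0-\omega_0\|_\alpha\le Ch\bigl(1+\ln_+(h/\alpha)\bigr)^{1/2}.
\end{equation}
\item[(b)] If $\eps_2=\|q_0-\omega_0\|_*+\bigl\||q_0|-|\omega_0|\bigr\|_*\le\alpha^C$, then $|\eta^\alpha_t(x)-\eta_t(x)|\le C\alpha^\gamma$ on $\R^2\times[0,T]$.
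\end{itemize}
\end{theorem}

\begin{remark}
Part (a) allows blobs as small as $\exp(-o(h^{-2}))$. Part (b) is proved by a conventional comparison of trajectories, in the spirit of \cite{OS,H}. We include it because it contains \cite[Theorem~2]{OS}, with an explicit power law for $\alpha_n$.
\end{remark}

\begin{remark}
Condition (S) excludes adjacent patches of opposite sign, and we do not know whether Theorem~\ref{t.main} holds for them. Our exponent $\gamma$ deteriorates with $T$ and is not claimed to be optimal. Under their stronger hypotheses, \cite{GHL,Se,NS} obtain better rates. Theorems~\ref{t.main} and~\ref{t.uniform} use only the existence of the flow, the oddness of $K^\alpha$, and the first two bounds in \eqref{e.kernel}, so they also apply to Gaussian and Krasny blobs.
\end{remark}

\begin{remark}
Several devices come from earlier work. Giving up the finest scale after each short time step is an idea of \cite{NS}, where it is applied to a different metric. Mollification of a log-Lipschitz velocity at a scale tied to the error is used in \cite{R}, and the relative energy argument goes back to \cite{Y}. Symmetrized weighted moments are the standard tool for confinement \cite{M,ISG}; see \cite{ALN} for fixed $\alpha$, and \cite{DG} for displacement bounds with a fixed number of vortices. The additional ingredients here are the norm \eqref{e.norm}, the bound on $|q|$ in Lemma~\ref{l.static}, and the moving barrier in Lemma~\ref{l.confine}.
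\end{remark}

\section{Kernel estimates}

Let $\varphi(r)=r(1-\ln r)$ for $r<1$ and $\varphi(r)=1$ for $r\ge1$. The Euler velocity is continuous and satisfies the classical bounds \cite{MB}
\begin{equation}\label{e.loglip}
 |u|\le C,\qquad |u(x,t)-u(y,t)|\le C\varphi(|x-y|).
\end{equation}
In terms of modified Bessel functions, $(1-\alpha^2\Delta)^{-1}$ is convolution with the probability density $\chi^\alpha(x)=K_0(|x|/\alpha)/(2\pi\alpha^2)$, and $K^\alpha(x)=k(|x|/\alpha)K(x)$ with $k(r)=1-rK_1(r)$. We have $0\le k(r)\le C\min(r,1)$, $1-k(r)\le Cr^{-2}$ and $r|k'(r)|\le C$. Hence, with an absolute constant $c_0\ge1$,
\begin{equation}\label{e.kernel}
 |K^\alpha(x)|\le\frac{c_0}{|x|+\alpha},\qquad
 |K^\alpha(x)-K(x)|\le\frac{C\alpha^2}{|x|^3},\qquad
 |\nabla K^\alpha(x)|\le\frac C{|x|^2}.
\end{equation}

From now on $\ell$ is a small length and $L=\ln(1/\ell)$. Let $\rho_\ell$ be a standard radial mollifier supported in $B(0,\ell)$. By \eqref{e.loglip}, the field $v=\rho_\ell*u$ satisfies
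\begin{equation}\label{e.v}
 |v-u|\le C\ell L,\qquad |\nabla v|\le C_1L,\qquad |\nabla^2v|\le CL/\ell .
\end{equation}
Fix a smooth radial function $0\le\theta\le1$, equal to $1$ for $|x|\le1/2$ and to $0$ for $|x|\ge1$. With $\theta_\ell=\theta(\cdot/\ell)$, we split the velocity as
\[
 u^\alpha=b_\ell+J_\ell*q,\qquad
 b_\ell=\bigl((1-\theta_\ell)K^\alpha\bigr)*q,\qquad
 J_\ell=\theta_\ell K^\alpha,\quad J_\ell(0)=0.
\]

Let $\W_\ell$ be the set of functions $g\colon\R^2\to(0,1]$ with $g(x)\le\e^{|x-y|/\ell}g(y)$ for all $x,y$. A pair $(\phi,g)$ is \emph{$\ell$-admissible} if $g\in\W_\ell$, $\phi$ is Lipschitz, $|\phi|\le1$, and $\ell|\nabla\phi|\le g$ a.e. We measure the error by
\begin{equation}\label{e.norm}
 N_\ell(t)=\sup\biggl\{\frac{|\pair{q(t)-\omega(t)}\phi|}{\pair{|\omega(t)|}g+\ell^2}:\ (\phi,g)\text{ is $\ell$-admissible}\biggr\}.
\end{equation}
Informally, $N_\ell\le1$ allows $q$ to differ from $\omega$ by displacements of order $\ell$ and by an arbitrary measure of mass of order $\ell^2$. For $\kappa\ge1$ and $\ell\le1$,
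\begin{equation}\label{e.scaling}
 N_{\kappa\ell}\le N_\ell/\kappa,\qquad
 N_\ell\le\ell^{-3}\|q-\omega\|_*,\qquad
 \|q-\omega\|_*\le C\ell N_\ell .
\end{equation}
The first inequality holds because $(\phi,g/\kappa)$ is $\ell$-admissible when $(\phi,g)$ is $\kappa\ell$-admissible. The second is immediate, and the third follows by taking $g\equiv\ell$.

\begin{lemma}\label{l.static}
Assume \textup{(S)}, and let $\alpha\le\ell\le1/\e$. Suppose that at some time $\|q\|_\M\le\|\omega\|_{L^1}+\ell^2$ and $N_\ell\le n$, where $n\ge1$. Then, at that time,
\begin{gather}
 \pair{|q|}g\le Cn\bigl(\pair{|\omega|}g+\ell^2\bigr)\quad\text{for }g\in\W_\ell,\label{e.s1}\\
 |q|(B(x,r))\le Cnr^2\quad\text{for }x\in\R^2,\ r\ge\ell,\label{e.s2}\\
 \|b_\ell-u\|_{L^\infty}\le Cn\ell L.\label{e.s3}
\end{gather}
\end{lemma}

\begin{proof}
Let $d$ be the function in (S), and put $\sigma=\max(-1,\min(1,d/\ell))$. The pair $(\sigma/\e,\e^{-|d|/\ell})$ is $\ell$-admissible, and (S) gives
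\[
 \int\e^{-|d|/\ell}|\omega|\dd x\le\int_0^\infty\e^{-s}A(s\ell)^2\dd s=2A\ell^2,
 \qquad \int(|\omega|-\sigma\omega)\dd x\le A\ell^2 .
\]
The measure $|q|-\sigma q$ is nonnegative, and its mass is
\[
 \bigl(\|q\|_\M-\|\omega\|_{L^1}\bigr)+\int(|\omega|-\sigma\omega)\dd x-\pair{q-\omega}\sigma\le Cn\ell^2 .
\]
For $g\in\W_\ell$ we have $\ell|\nabla g|\le g$, so $(g\sigma/2,g)$ is $\ell$-admissible. Thus \eqref{e.s1} follows from
\[
 \pair{|q|}g=\pair{|q|-\sigma q}g+\pair\omega{g\sigma}+\pair{q-\omega}{g\sigma}.
\]
The choice $g=\e^{-|\cdot-x|/\ell}$ gives \eqref{e.s2} for $r=\ell$, and a covering gives it for larger $r$.

Finally, write
\[
 b_\ell-u=\bigl((1-\theta_\ell)(K^\alpha-K)\bigr)*q-(\theta_\ell K)*\omega
 +\bigl((1-\theta_\ell)K\bigr)*(q-\omega).
\]
By \eqref{e.kernel}, \eqref{e.s2} and summation over dyadic annuli, the first term is at most $Cn\alpha^2/\ell\le Cn\ell$. The second is at most $C\ell$. To bound the third at $x$, let $\phi$ be a component of $c\ell\,((1-\theta_\ell)K)(x-\cdot)$, and let $g(y)=(1+|x-y|/(2\ell))^{-2}$. For small $c$ this pair is $\ell$-admissible. Since $\omega\in L^1\cap L^\infty$, we have $\pair{|\omega|}g\le C\ell^2L$. So the third term is at most $Cn\ell L$.
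\end{proof}

We shall also use the log-Gronwall inequality: for continuous $y\ge0$ and $0<E\le1$,
\begin{equation}\label{e.osgood}
 y(t)\le E+C\int_0^t\varphi(y(s))\dd s\ \text{ on }[0,T]
 \quad\Longrightarrow\quad y\le C'E^\gamma .
\end{equation}
Indeed, the right side $Y$ of the hypothesis satisfies $\dot Y\le C\varphi(Y)$. Hence $Y\le1+CT$, and $Y(t)\le\e E^{\exp(-Ct)}$ as long as $Y<1$.

\begin{lemma}\label{l.flow}
Let $0<E\le1$.
\begin{itemize}
\item[(a)] If $z$ is continuous and $|z(t)-x-\int_0^tu(z(s),s)\dd s|\le E$ on $[0,T]$, then $|z(t)-\eta_t(x)|\le CE^\gamma$. In particular $|\eta_t(x)-\eta_t(y)|\le C|x-y|^\gamma$ for $|x-y|\le1$, and likewise for $\eta_t^{-1}$.
\item[(b)] If $\alpha>0$, $E\le1/C$, and $\|u^\alpha-u\|_{L^1+L^\infty}\le E$ on $[0,T]$, then $\sup_t|\eta_t^\alpha-\eta_t|\le CE^\gamma$ outside a set of area at most $CE^{1/2}$.
\end{itemize}
\end{lemma}

\begin{proof}
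Part (a) follows from \eqref{e.loglip}, \eqref{e.osgood} and time reversal. For (b), the function $w=(|u^\alpha-u|-2E)_+$ has $\|w(t)\|_{L^1}\le2E$. Since $\eta^\alpha_t$ preserves area, $\int_0^Tw(\eta_t^\alpha(x),t)\dd t\le E^{1/2}$ outside a set of area $2TE^{1/2}$. For the remaining $x$, apply (a) to $z(t)=\eta_t^\alpha(x)$.
\end{proof}

\begin{lemma}\label{l.sign}
Condition \textup{(S)} holds for every $T$ in the cases \textup{(i)--(iii)}.
\end{lemma}

\begin{proof}
In case (i), take $d_t\equiv\pm1$ and $A=\|\omega_0\|_{L^1}$. In case (ii), let $S_\pm$ be the two supports and put
$d_t=\frac12(\dist(\cdot,\eta_tS_-)-\dist(\cdot,\eta_tS_+))$.
By Lemma~\ref{l.flow}(a), $|d_t|$ has a positive lower bound on the support of $\omega(t)$, uniformly for $t\le T$.

In case (iii), let $d_0=\operatorname{sgn}(\omega_0)\dist(\cdot,\{\omega_0=0\})$, which is $1$-Lipschitz. Let $D=\operatorname{Lip}\nabla\omega_0$. It suffices to consider $r\le1$. For $i=1,2$ put
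\[
 s_i(x)=|\omega_0(x+4re_i)|+|\omega_0(x-4re_i)|.
\]
Taylor's formula, applied to the sum and to the difference of the two values of $\omega_0$, gives
\[
 s_i\ge2|\omega_0|-16Dr^2,\qquad s_i\ge8r|\partial_i\omega_0|-16Dr^2 .
\]
Where $|d_0|<r$ we have $|\omega_0|\le r|\nabla\omega_0|+Dr^2/2$, and therefore $s_i\ge4|\omega_0|-18Dr^2$ for at least one $i$. So at every point
\[
 2|\omega_0|\,\mathbf 1_{\{|d_0|<r\}}\le\bigl(s_1+s_2-4|\omega_0|\bigr)+34Dr^2 .
\]
Integrate over the $4$-neighborhood of the support of $\omega_0$. The term in parentheses has integral zero, which proves (S) at $t=0$. For such data $u$ is Lipschitz in space, uniformly on $[0,T]$ (see \cite[Chapter~4]{MB}). Hence the maps $\eta_t^{-1}$ have a common Lipschitz constant $C_T$, and we take $d_t=d_0\circ\eta_t^{-1}/C_T$.
\end{proof}

\section{Stability}

We now show that, in a time of order $1/L$, the scale at which $q$ and $\omega$ agree grows by at most a fixed factor.

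\begin{lemma}\label{l.step}
Assume \textup{(S)}. There are constants $\kappa>1$ and $c,\ell_*>0$ with the following property. Let $q$ be a weak solution, $0<\ell\le\ell_*$, $\alpha\le\ell$, and $\|q_0\|_\M\le\|\omega_0\|_{L^1}+\ell^2$. If $N_\ell(t_0)\le1$, then $N_{\kappa\ell}(t)\le1$ for $t_0\le t\le\min(T,t_0+c/L)$.
\end{lemma}

\begin{proof}
With $C_1$ from \eqref{e.v}, put $\ell_t=\ell\,\e^{C_1L(t-t_0)}$, and consider only times $t\ge t_0$ for which $\ell_t\le2\ell$. The function
\[
 n(t)=\sup_{t_0\le s\le t}\max\{1,N_{\ell_s}(s)\}
\]
is nondecreasing and bounded by $C\ell^{-2}$. Fix such a time $t_1$ and an $\ell_{t_1}$-admissible pair $(\phi,g)$. Write $f=q-\omega$ and $m=\pair{|\omega(t_1)|}g+\ell_{t_1}^2$.

\begin{step}
Smooth the test function.
\end{step}
Let $\phi_1=\rho_{\beta\ell}*\phi$, where $\beta\in(0,1)$ will be fixed below. Only constants written $C_\beta$ depend on $\beta$. We have
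\[
 |\phi_1|\le1,\qquad |\phi-\phi_1|\le\e\beta g,\qquad
 \ell_{t_1}|\nabla\phi_1|\le\e g,\qquad \ell^2|\nabla^2\phi_1|\le C_\beta g .
\]
By \eqref{e.s1},
\begin{equation}\label{e.smooth}
 |\pair{f(t_1)}{\phi-\phi_1}|\le C\beta\,n(t_1)\,m .
\end{equation}

\begin{step}
Transport it backward in time.
\end{step}
For $t\in[t_0,t_1]$, let $X_t$ be the flow map of $v=\rho_\ell*u$ from time $t$ to time $t_1$. Since $L(t_1-t_0)\le C$, the bounds \eqref{e.v} and Gronwall's inequality give
\[
 \operatorname{Lip}X_t\le\ell_{t_1}/\ell_t,\qquad |\nabla^2X_t|\le C/\ell,\qquad
 |X_t-\eta_{t_1}\circ\eta_t^{-1}|\le C\ell .
\]
Put $\Phi(t)=\phi_1\circ X_t$ and $g_t=g\circ X_t$, so that $\partial_t\Phi+v\cdot\nabla\Phi=0$. By the first bound, $(\Phi(t)/\e,g_t)$ is $\ell_t$-admissible. By the second, $\ell^2|\nabla^2\Phi|\le C_\beta g_t$. By the third, $g_t\le C\,g\circ\eta_{t_1}\circ\eta_t^{-1}$. Since $|\omega|$ is transported by $\eta$, it follows that
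\begin{equation}\label{e.weight}
 \pair{|\omega(t)|}{g_t}+\ell_t^2\le Cm,
 \qquad \pair{|q(t)|}{g_t}\le Cn(t)\,m,
\end{equation}
where the second inequality uses \eqref{e.s1}. In particular, $N_\ell(t_0)\le1$ gives $|\pair{f(t_0)}{\Phi(t_0)}|\le Cm$.

\begin{step}
Estimate the time derivative.
\end{step}
Split the kernel in \eqref{e.weak} at the scale $\ell_t$. Its far part is bounded and odd, so for that part the symmetrization can be undone. We obtain
\begin{align*}
 \frac{\mathrm d}{\mathrm dt}\pair f\Phi
 &=\pair q{(b_{\ell_t}-v)\cdot\nabla\Phi}-\pair\omega{(u-v)\cdot\nabla\Phi}\\
 &\quad+\frac12\iint\bigl(\nabla\Phi(x)-\nabla\Phi(y)\bigr)\cdot J_{\ell_t}(x-y)\dd q(x)\dd q(y)
 \equiv I_1+I_2+I_3 .
\end{align*}
By \eqref{e.v}, \eqref{e.s3} and \eqref{e.weight}, we have $|I_1|\le Cn^2Lm$ and $|I_2|\le CLm$. The integrand of $I_3$ vanishes for $|x-y|\ge2\ell$, and is elsewhere bounded by $C_\beta\ell^{-2}g_t(x)$. Integrating in $y$ by \eqref{e.s2} and then in $x$ by \eqref{e.weight}, we get $|I_3|\le C_\beta n^2m$.

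\begin{step}
Close the estimate.
\end{step}
Integrate in time, add \eqref{e.smooth}, and divide by $m$. Taking the supremum over $(\phi,g)$ and over $t_1\le t$ gives
\[
 n(t)\le C\beta\,n(t)+C+C_\beta L\int_{t_0}^tn(s)^2\dd s .
\]
Fix $\beta$ so that $C\beta\le1/2$. Then $n\le Y:=C_2+C_2L\int_{t_0}^tn^2\dd s$ for a constant $C_2\ge1$, and $\dot Y\le C_2LY^2$ a.e. Hence $n\le2C_2$ for $t-t_0\le c/L$. By \eqref{e.scaling} and $\ell_t\le2\ell$, the lemma holds with $\kappa=4C_2$.
\end{proof}

The following iteration will be used twice.

\begin{lemma}\label{l.iterate}
Let $P(\ell,t)$ be a property which persists when $\ell$ is increased. Let $\kappa>1$, $c>0$ and $0<\ell_*<1$. Suppose that, for $\ell_0\le\ell\le\ell_*$, $P(\ell,t_0)$ implies $P(\kappa\ell,t)$ for $t_0\le t\le\min(T,t_0+c/L)$. If $P(\ell_0,0)$ holds and $\ell_0>0$ is small enough in terms of $\kappa,c,\ell_*,T$, then $P(\kappa\ell_0^\gamma,t)$ holds on $[0,T]$, where $\gamma=\kappa^{-2T/c}$.
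\end{lemma}

\begin{proof}
Let $L_j=-\ln(\kappa^j\ell_0)$, and let $k$ be the first index with $L_k\le\gamma L_0$. For $j<k$ and small $\ell_0$, we have $\kappa^j\ell_0\le\ell_0^\gamma\le\ell_*$ and $L_{j+1}\ge L_j/2$. Hence $\ln(L_j/L_{j+1})\le2\ln\kappa/L_j$. Applying the hypothesis $k$ times covers the time
\[
 \sum_{j<k}\frac c{L_j}\ge\frac c{2\ln\kappa}\ln\frac{L_0}{L_k}\ge T,
\]
and the final scale is $\kappa^k\ell_0\le\kappa\ell_0^\gamma$.
\end{proof}

\section{Confinement}

The short-range velocity $J_\ell*q$ may be as large as $\ell^2/\alpha$. For positive vortices, however, it cannot carry any particle far. We prove this in units where $\ell=1$.

Let $\mu\ge0$ be a finite Borel measure on a Borel set of labels $p$. Let $x_t(p)\in\R^2$, $0\le t\le t_*$, be Borel in $p$ and $C^1$ in $t$, with $\sup_{t,p}|\dot x_t(p)|<\infty$, and suppose that
\begin{equation}\label{e.system}
 \dot x_t(p)=F(t,p)+\int J\bigl(x_t(p)-x_t(p')\bigr)\dd\mu(p').
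\end{equation}
Here $J$ is odd, $|J(x)|\le1/|x|$, and $J(x)=0$ for $|x|\ge1$.

\begin{lemma}\label{l.confine}
Let $M\ge1$ and $0<a\le1/\e$. Suppose that $\mu\{|x_t|\le4\}\le M$ for all $t$, and that $|F(t,p)|\le B$ whenever $|x_t(p)|\le2$. Suppose also that either $|J|\le1/a$, or $\mu$ is a finite sum of atoms of mass at least $a$. Put $V=B+C_3\ln(1/a)$, where $C_3$ is sufficiently large in terms of $M$. Then $x_0(p_0)=0$ implies $|x_t(p_0)|\le2$ for $t\le\min(t_*,1/(2V))$.
\end{lemma}

\begin{proof}
\setcounter{step}{0}
In this proof, constants depend only on $M$. Put
\[
 \lambda=24M,\qquad s_0=\frac a{17\lambda},\qquad \Lambda=\ln\frac1a,\qquad r(x)=\sqrt{1+|x|^2},
\]
and write $r_t(p)=r(x_t(p))$. Both $r$ and $\nabla r$ are $1$-Lipschitz. For $t\le\min(t_*,1/(2V))$ we construct a barrier $R$ and a set $Z$ of enclosed labels such that
\begin{subequations}\label{e.inv}
\begin{gather}
 r_t(p)\le R\quad\text{for }p\in Z\cup\{p_0\},\label{e.inv.a}\\
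 G_s:=\int_Z\e^{(r_t(p)-R)/s}\dd\mu(p)\le\lambda s\quad\text{for }s_0\le s\le1,\label{e.inv.b}\\
 \mu(Z)\le M,\qquad R\le1+Vt+12\mu(Z)/\lambda .\label{e.inv.c}
\end{gather}
\end{subequations}
By \eqref{e.inv.c}, $R\le2$, so \eqref{e.inv.a} proves the lemma. We start with $Z=\emptyset$ and $R=1$. Divide time into finitely many intervals of length at most $s_0/(V+\sup|\dot x|)$. At the start of each interval the barrier jumps to a place with little mass ahead of it. During the interval it advances at speed $V$.

\begin{step}
The jump preserves \eqref{e.inv}.
\end{step}
Let $\nu$ be the image, under $p\mapsto\max(r_t(p),R)$, of $\mu$ restricted to $\{p\notin Z:r_t(p)\le4\}$. The set
\[
 O(\nu)=\{y\in\R:\ \nu([y-s,y+s])>\lambda s\text{ for some }s>0\}
\]
is open. By the Hardy--Littlewood maximal inequality its length is at most $6\nu(\R)/\lambda$. Let $R'$ be the first point of $[R,\infty)$ outside $O(\nu)$, and let $\nu'$ be the restriction of $\nu$ to $[R,R')$. Note that $\nu(\{R'\})=0$. We claim that
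\begin{equation}\label{e.jump}
 w:=R'-R\le12\,\nu'(\R)/\lambda .
\end{equation}
Assume $w>0$. Each $y\in[R,R+w/2]$ has an $s$ with $\nu([y-s,y+s])>\lambda s$. If $y+s\ge R'$ for one such pair, then $\nu([R',y+s])\le\lambda(y+s-R')$, and hence $\nu'(\R)>\lambda(R'-y)\ge\lambda w/2$. Otherwise $[R,R+w/2]\subset O(\nu')$, so that $w/2\le6\nu'(\R)/\lambda$. This proves \eqref{e.jump}.

Let $Z'$ consist of $Z$ and all labels with $r_t(p)\le4$ and $\max(r_t(p),R)<R'$. Then $Z'\subset\{r_t\le4\}$ and $\mu(Z')=\mu(Z)+\nu'(\R)$. So $(Z',R')$ satisfies \eqref{e.inv.a} and \eqref{e.inv.c}. Since $\nu'([R'-y,R'))\le\lambda\min(y,w)$ for $y>0$, the new value of $G_s$ is at most
\[
 \e^{-w/s}\lambda s+\int_0^\infty\frac{\e^{-y/s}}s\,\lambda\min(y,w)\dd y=\lambda s ,
\]
which is \eqref{e.inv.b}. Rename $(Z',R')$ as $(Z,R)$. As $R\le2$, the choice of $R'$ also gives
\begin{equation}\label{e.ahead}
 \mu\{p\notin Z:\ r_t(p)\le R+s\}\le\lambda s\qquad\text{for }0<s\le2 .
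\end{equation}

\begin{step}
The advance preserves \eqref{e.inv.a}.
\end{step}
Keep $Z$ fixed and let $\dot R=V$, which preserves \eqref{e.inv.c}. The depth $y(p)=R(t)-r_t(p)$ of each particle changes by at most $s_0$ during the interval. Just after the jump, \eqref{e.inv.b} and \eqref{e.ahead} give $\mu\{|y|\le s\}\le(\e+1)\lambda s$ for $s_0\le s\le1$. Hence, throughout the interval,
\begin{equation}\label{e.thin}
 \mu\{|y|\le s\}\le8\lambda s\quad(s_0\le s\le2),
 \qquad \int_{\{|y|\le2\}}\frac{\mathrm d\mu}{|y|+s_0}\le C\Lambda .
\end{equation}
For $s\ge1/2$ the first bound uses only $\mu\{r_t\le4\}\le M$, and the second follows from the first by dyadic summation. Also, by \eqref{e.ahead}, $y\le s_0$ almost everywhere outside $Z$.

Write $x,y$ and $x',y'$ for the positions and depths of $p$ and $p'$. If $|y-y'|\ge|y'|-s_0$, then
\begin{equation}\label{e.cross}
 |J(x-x')|\le\frac3{|y'|+s_0}\,\mathbf 1_{\{|y'|\le2\}},
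\end{equation}
apart from a $\mu$-null set of $p'$. For $|y'|\ge2s_0$ this follows from $|x-x'|\ge|y'|-s_0$. For $|y'|<2s_0$, either $|J|\le1/a\le1/s_0$, or these labels form a null set because their mass is at most $16\lambda s_0<a$.

The hypothesis of \eqref{e.cross} holds if $y=0$, and also if $y\ge0$ and $y'\le s_0$. By the first case and \eqref{e.thin}, a particle on the barrier has speed at most $B+C\Lambda<V$. Thus $\dot y>0$ whenever $y=0$, and \eqref{e.inv.a} persists. By the second case, the labels outside $Z$ contribute at most $C\Lambda$ to the speed of any $p\in Z$.

\begin{step}
The advance preserves \eqref{e.inv.b}.
\end{step}
Differentiating $G_s$ and using that $J$ is odd, we find
\begin{gather*}
 s\dot G_s\le-(V-B-C\Lambda)G_s+I,\\
 I=\frac12\iint_{Z\times Z}\bigl(\e^{-y/s}\nabla r(x)-\e^{-y'/s}\nabla r(x')\bigr)\cdot J(x-x')\dd\mu\dd\mu .
\end{gather*}
By symmetry it suffices to consider $0\le y\le y'\le1$. Since $|x-x'|\ge y'-y$, the integrand is then at most
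\[
 \e^{-y/s}\Bigl(1+\min\Bigl\{\frac1s,\frac1{y'-y}\Bigr\}\Bigr)
 \le\frac{4\e^{-y/s}}{s+y'-y}
 \le\frac{4(1+y/s)\e^{-y/s}}{s+y'} .
\]
By \eqref{e.thin}, $\int_Z(1+y/s)\e^{-y/s}\dd\mu\le Cs$ and $\int_Z(s+y')^{-1}\dd\mu\le C\Lambda$. Therefore $I\le C\Lambda s$. For large $C_3$ we conclude that
\[
 s\dot G_s\le-(V-B-C\Lambda)(G_s-\lambda s),
\]
so the inequality $G_s\le\lambda s$ persists.
\end{proof}

\section{Convergence}

\begin{proof}[Proof of Theorem~\ref{t.main}]
Let $\ell_0=\eps^{1/3}$; if $\eps=0$, use any small $\ell_0>0$ and let it tend to zero afterwards. Then $\alpha\le\ell_0$, $\|q_0\|_\M\le\|\omega_0\|_{L^1}+\ell_0^2$, and $N_{\ell_0}(0)\le1$ by \eqref{e.scaling}. Lemmas~\ref{l.step} and~\ref{l.iterate} give a scale $\ell$ such that
\begin{equation}\label{e.global}
 \ell_0\le\ell\le C\eps^\gamma,\qquad N_\ell(t)\le1\quad\text{for }t\in[0,T].
\end{equation}
By \eqref{e.scaling}, $\|q-\omega\|_*\le C\ell$. By \eqref{e.s3}, $\|b_\ell-u\|_{L^\infty}\le C\ell L$, while $\|J_\ell*q\|_{L^1}\le\|J_\ell\|_{L^1}\|q\|_\M\le C\ell$. This proves the first assertion, and Lemma~\ref{l.flow}(b) gives the second.
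\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.uniform}]
Condition (S) holds with $A=\|\omega_0\|_{L^1}$, so we may take $\ell$ as in \eqref{e.global}. All trajectories are $C^1$ and have a common finite bound on their speed. For $\alpha>0$ this follows from \eqref{e.kernel}. For $\alpha=0$, conservation of the energy and of the moment of inertia keeps positive vortices apart.

Fix a label $p_0$ and a time $t_0$. Let $z(t)=\eta_t^\alpha(p_0)$, and let $\bar z$ be the Euler trajectory with $\bar z(t_0)=z(t_0)$. The rescaled positions
\[
 x_t(p)=\bigl(\eta^\alpha_{t_0+t}(p)-\bar z(t_0+t)\bigr)/\ell
\]
solve \eqref{e.system} with $J(x)=\ell J_\ell(\ell x)/c_0$, $\mu=c_0\ell^{-2}q_0^+$, and
\[
 \ell F=(b_\ell-J_\ell*q^-)(\eta^\alpha(p))-u(\bar z).
\]
By \eqref{e.kernel}, $|J(x)|\le1/(|x|+\alpha)$. By \eqref{e.s2}, \eqref{e.s3} and \eqref{e.loglip}, Lemma~\ref{l.confine} applies with
\[
 M=C,\qquad B=CL+\frac{c_0\|q_0^-\|_\M}{\alpha\ell},\qquad
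 a=\min\{1/\e,\max(\alpha,\Gamma)\}.
\]
Thus $|z-\bar z|\le2\ell$ for $t_0\le t\le\min(T,t_0+1/(2V))$. On this interval,
\[
 \Bigl|z(t)-z(t_0)-\int_{t_0}^tu(z(s),s)\dd s\Bigr|\le2\ell+C(t-t_0)\ell L .
\]
Sum over at most $2VT+1$ consecutive intervals. The hypothesis of Lemma~\ref{l.flow}(a) follows, with
\[
 E=C\ell V\le C\Bigl(\ell L+\ell\ln\frac1a+\frac{\|q_0^-\|_\M}\alpha\Bigr).
\]
Together with \eqref{e.global}, this proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.general}\textup{(a)}]
\setcounter{step}{0}
The function $G^\alpha(x)=(\ln|x|+K_0(|x|/\alpha))/(2\pi)$ is even and $C^1$, and $K^\alpha=\nabla^\perp G^\alpha$. For $f\in\M$ with compact support and total mass zero, put $\psi=G^\alpha*f$. Then $f=\Delta\psi-\alpha^2\Delta^2\psi$ and
\[
 \|f\|_\alpha^2=-\pair f\psi=\|\nabla\psi\|_{L^2}^2+\alpha^2\|\nabla^2\psi\|_{L^2}^2 .
\]

\begin{step}
Estimate the relative energy for a time $1/L$.
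\end{step}
Let $\alpha\le\ell\le1/\e$, $f=q-\rho_\ell*\omega$, and $U=\chi^\alpha*v$, so that $u^\alpha=\nabla^\perp\psi+U$. The field $U$ is bounded and divergence free. It satisfies the bounds \eqref{e.v}, because $\int|x|\chi^\alpha\dd x\le C\alpha$. Both $q$ and $\omega$ have compact support and are transported by their flows, so we may differentiate the double integral defining $\pair f\psi$. As $\nabla^\perp\psi\cdot\nabla\psi=0$, we get
\[
 \frac12\frac{\mathrm d}{\mathrm dt}\|f\|_\alpha^2=-\pair f{U\cdot\nabla\psi}-\int W\cdot\nabla\psi\dd x,
\]
where
\[
 W(x)=\int\rho_\ell(x-y)\bigl(U(x)-u(y)\bigr)\omega(y)\dd y .
\]
By \eqref{e.loglip} and \eqref{e.v}, $\|W\|_{L^2}\le C\ell L$. Next, with summation over repeated indices,
\[
 -\pair f{U\cdot\nabla\psi}=\int\partial_iU_j\,\partial_i\psi\,\partial_j\psi\dd x
 +\alpha^2\int\bigl(\Delta U\cdot\nabla\psi+2\partial_iU_j\,\partial_i\partial_j\psi\bigr)\Delta\psi\dd x .
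\]
For smooth $f$ this is integration by parts, using $\operatorname{div}U=0$ and $\nabla^k\psi=O(|x|^{-1-k})$. The general case follows by mollifying $f$, since $\nabla\psi$ then converges uniformly and in $H^1$. The right side is bounded by
$C(\|\nabla U\|_{L^\infty}+\alpha\|\Delta U\|_{L^\infty})\|f\|_\alpha^2\le CL\|f\|_\alpha^2$. Hence
\[
 \frac{\mathrm d}{\mathrm dt}\|f\|_\alpha^2\le CL\bigl(\|f\|_\alpha^2+\ell^2\bigr).
\]

\begin{step}
Iterate.
\end{step}
Plancherel's theorem gives $\|\omega-\rho_\ell*\omega\|_\alpha\le\ell\|\omega_0\|_{L^2}$. By Step~1, the property $\|q(t)-\omega(t)\|_\alpha\le\ell$ therefore satisfies the hypotheses of Lemma~\ref{l.iterate} with $\ell_0=\eps_1$. Using Plancherel's theorem again, we obtain
\[
 \|u^\alpha-u\|_{L^2}\le\|q-\omega\|_\alpha+\alpha\|\omega_0\|_{L^2}\le C\eps_1^\gamma .
\]
Since $L^2\subset L^1+L^\infty$, Lemma~\ref{l.flow}(b) gives the assertion on the flows.

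\begin{step}
Prove \eqref{e.grid-energy}.
\end{step}
Now let $f=q_0-\omega_0$. Let $\psi_i$ be the mean of $\psi$ over $B_i=B(x_i,h/2)$, and put $E_i^2=\int_{Q_i}(|\nabla\psi|^2+\alpha^2|\nabla^2\psi|^2)\dd x$. Poincar\'e's inequality gives $\|\psi-\psi_i\|_{L^2(Q_i)}\le ChE_i$. Moreover,
\[
 |\psi(x_i)-\psi_i|\le C\int_{B_i}\frac{|\nabla\psi|}{|x-x_i|}\dd x
 \le C\bigl(1+\ln_+(h/\alpha)\bigr)^{1/2}E_i .
\]
Here we split the integral at the radius $\min(\alpha,h/2)$. Outside we use the Cauchy--Schwarz inequality, and inside we use H\"older's inequality and the rescaled embedding $H^1\subset L^4$. Since $|\Gamma_i|\le h\|\omega_0\|_{L^2(Q_i)}$ and $\sum_iE_i^2=\|f\|_\alpha^2$,
\[
 \|f\|_\alpha^2=\sum_i\int_{Q_i}\bigl(\psi-\psi(x_i)\bigr)\omega_0\dd x
 \le Ch\bigl(1+\ln_+(h/\alpha)\bigr)^{1/2}\|\omega_0\|_{L^2}\|f\|_\alpha .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.general}\textup{(b)}]
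Let $\zeta_t$ and $\bar u$ be the flow and velocity of \eqref{e.blob} with the bounded datum $\omega_0$. We use two estimates from \cite[Sections~2 and~5]{OS}:
\begin{equation}\label{e.os}
 |K^\alpha(x)-K^\alpha(y)|\le\frac C\alpha\,\varphi\Bigl(\frac{|x-y|}\alpha\Bigr),
 \qquad \sup_{t\le T}\|\zeta_t-\eta_t\|_{L^\infty}\le C\alpha^\gamma .
\end{equation}
It remains to show that the continuous function $D(t)=\|\eta_t^\alpha-\zeta_t\|_{L^\infty}$ stays below $\alpha$.

The field $\bar u=\chi^\alpha*K*(\omega_0\circ\zeta_t^{-1})$ satisfies \eqref{e.loglip} uniformly in $\alpha$. So $\zeta_t$ is H\"older continuous as in Lemma~\ref{l.flow}(a), with an exponent $\gamma_0$ independent of $\alpha$. If $\|\phi\|_{C^{1/2}}\le H$, mollifying $\phi\circ\zeta_t$ at the scale $\eps_2$ shows that
\[
 |\pair{q_0-\omega_0}{\phi\circ\zeta_t}|+\bigl|\pair{|q_0|-|\omega_0|}{\phi\circ\zeta_t}\bigr|\le CH\eps_2^{\gamma_0/2}.
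\]
We apply this to $K^\alpha(x-\cdot)$ and to $\theta_{2\alpha}(x-\cdot)$, for both of which $H=C\alpha^{-3/2}$ is allowed. Put $E=\alpha^{-3/2}\eps_2^{\gamma_0/2}$. If the exponent in the hypothesis $\eps_2\le\alpha^C$ is large, then $E\le\alpha^2$. The image of $|q_0|$ under $\zeta_t$ then gives mass at most $Cr^2$ to every disc of radius $r\ge\alpha$, and
\[
 |u^\alpha(x)-\bar u(x)|\le CE+\int\bigl|K^\alpha(x-\eta_t^\alpha)-K^\alpha(x-\zeta_t)\bigr|\dd|q_0| .
\]
Suppose $D\le\alpha$. Where $|x-\zeta_t|\le2\alpha$, the integrand is at most $C\alpha^{-2}\varphi(D)$ by \eqref{e.os}. Elsewhere it is at most $CD|x-\zeta_t|^{-2}$ by \eqref{e.kernel}. The integral is therefore bounded by $C\varphi(D)+CD(1-\ln\alpha)\le C\varphi(D)$. As long as $D\le\alpha$, it follows that
\[
 D(t)\le CE+C\int_0^t\varphi(D(s))\dd s ,
\]
and \eqref{e.osgood} gives $D\le CE^\gamma$. This is less than $\alpha$ if the exponent in the hypothesis is large enough. By continuity, $D<\alpha$ on $[0,T]$.
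\end{proof}

\begin{thebibliography}{99}

\bibitem{ACS} S.~Abbate, G.~Crippa and S.~Spirito, \emph{Strong convergence of the vorticity and conservation of the energy for the $\alpha$-Euler equations}, arXiv:2306.06641.

\bibitem{ALN} D.~Ambrose, M.~Lopes Filho and H.~Nussenzveig Lopes, \emph{Confinement of vorticity for the 2D Euler-$\alpha$ equations}, arXiv:1802.10161.

\bibitem{BLT} C.~Bardos, J.~Linshiz and E.~Titi, \emph{Global regularity and convergence of a Birkhoff--Rott-$\alpha$ approximation of the dynamics of vortex sheets of the two-dimensional Euler equations}, Comm. Pure Appl. Math. 63 (2010).

\bibitem{CCS} G.~Ciampa, G.~Crippa and S.~Spirito, \emph{Weak solutions obtained by the vortex method for the 2D Euler equations are Lagrangian and conserve the energy}, arXiv:1905.09720.

\bibitem{D} J.-M.~Delort, \emph{Existence de nappes de tourbillon en dimension deux}, J. Amer. Math. Soc. 4 (1991).

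\bibitem{DG} M.~Donati and L.~Godard-Cadillac, \emph{H\"older regularity for collapses of point-vortices}, Nonlinearity 36 (2023).

\bibitem{GHL} J.~Goodman, T.~Hou and J.~Lowengrub, \emph{Convergence of the point vortex method for the 2-D Euler equations}, Comm. Pure Appl. Math. 43 (1990).

\bibitem{H} M.~Hauray, \emph{Wasserstein distances for vortices approximation of Euler-type equations}, Math. Models Methods Appl. Sci. 19 (2009).

\bibitem{ISG} D.~Iftimie, T.~Sideris and P.~Gamblin, \emph{On the evolution of compactly supported planar vorticity}, Comm. Partial Differential Equations 24 (1999).

\bibitem{LX} J.-G.~Liu and Z.~Xin, \emph{Convergence of vortex methods for weak solutions to the 2-D Euler equations with vortex sheet data}, Comm. Pure Appl. Math. 48 (1995).

\bibitem{MB} A.~Majda and A.~Bertozzi, \emph{Vorticity and Incompressible Flow}, Cambridge University Press, 2002.

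\bibitem{M} C.~Marchioro, \emph{Bounds on the growth of the support of a vortex patch}, Comm. Math. Phys. 164 (1994).

\bibitem{NS} Q.~H.~Nguyen and S.~Serfaty, \emph{Singular mean-field limits via a multiscale mollification metric}, arXiv:2607.10686.

\bibitem{OS} M.~Oliver and S.~Shkoller, \emph{The vortex blob method as a second-grade non-Newtonian fluid}, Comm. Partial Differential Equations 26 (2001); arXiv:math/9910088.

\bibitem{R} M.~Rosenzweig, \emph{Mean-field convergence of point vortices without regularity}, arXiv:2004.04140.

\bibitem{Sch} S.~Schochet, \emph{The point-vortex method for periodic weak solutions of the 2-D Euler equations}, Comm. Pure Appl. Math. 49 (1996).

\bibitem{Se} S.~Serfaty, \emph{Mean field limit for Coulomb-type flows}, with an appendix by M.~Duerinckx and S.~Serfaty, Duke Math. J. 169 (2020).

\bibitem{Y} V.~I.~Yudovich, \emph{Non-stationary flows of an ideal incompressible fluid}, Zh. Vychisl. Mat. i Mat. Fiz. 3 (1963).

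\end{thebibliography}

\end{document}
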